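# An Optimal Lagrangian-Preserving Algorithm for Node-weighted Prize-Collecting Steiner Forest

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bateni, Hajiaghayi and Liaghat [3] give a $2H_{2h}$-approximation algorithm for node-weighted prize-collecting Steiner forest (PCSF) with $h$ demands. They do not obtain the stronger Lagrangian multiplier preserving (LMP) guarantee, which is known for the tree case [16]. We determine the best LMP ratio for forests, including its leading constant
$$\kappa=1+\frac1{\ln 4}=1.7213\ldots$$
We give a randomized polynomial-time LMP $(\kappa+\epsilon)\ln h$-approximation. We also show that an LMP $(\kappa-\epsilon)\ln h$-approximation would decide 3SAT with $m$ clauses in randomized time $2^{O(m^{1/2+\xi})}$ for every $\xi>0$.

## 1 Introduction

Network design with costs on vertices combines connectivity with covering, since one expensive vertex may serve many terminals. In node-weighted PCSF we are given an undirected graph $G=(V,E)$, costs $c_v\ge0$, and $h\ge2$ demands $(s_i,t_i)$ with penalties $\pi_i\ge0$. A set $X\subseteq V$ *satisfies* a demand if its endpoints are connected in $G[X]$. Let $\pi(X)$ be the total penalty of the unsatisfied demands, and let $\mathrm{OPT}=\min_X\,(c(X)+\pi(X))$. An algorithm is an *LMP $\alpha$-approximation*, for $\alpha\ge1$, if its output satisfies
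$$\mathbb E\,[\,c(X)+\alpha\,\pi(X)\,]\le\alpha\,\mathrm{OPT}.$$
Such an algorithm is an $\alpha$-approximation that loses nothing on the penalties. This is the property needed in Lagrangian relaxation.

Without penalties, Klein and Ravi [14] obtained the ratio $2\ln k$ for $k$ terminals. Guha and Khuller [12] lowered the constant, to about $1.35$ for trees. For PCSF, Bateni et al. [3] proved the ratio $2H_{2h}>2\ln h$. They point out that the algorithm of Könemann, Sadeghian and Sanità [16] is an LMP $O(\log|V|)$-approximation, but it covers only the tree case.

To our knowledge, no LMP $O(\log h)$-approximation for node-weighted forests has been published. Even for edge costs, Könemann et al. [15] showed that the standard relaxation cannot give an LMP ratio below $4$, and they left a constant upper bound open. We prove the following.

**Theorem 1.** For every fixed $\epsilon>0$, node-weighted PCSF has a randomized polynomial-time LMP $(\kappa+\epsilon)\ln h$-approximation.

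**Theorem 2.** Suppose that for some $\epsilon>0$ there is a randomized polynomial-time LMP $(\kappa-\epsilon)\ln h$-approximation for all large $h$. Then for every $\xi>0$, 3SAT with $m$ clauses can be decided with bounded error in time $2^{O(m^{1/2+\xi})}$.

### 1.1 Contributions and Techniques

**The algorithm.** Theorem 1 improves both the constant and the type of guarantee in [3]. We round a fractional solution so that a demand of value $y$ is satisfied with probability at least $y$.

Values near $1$ cost a factor $\ln h$, as in set cover. For small values, imagine sampling vertices at $\omega$ times their fractional weight, so that each endpoint is reached with probability $1-e^{-\omega y}$. Both endpoints are needed, so no single rate suits all values. However,
$$\int_0^\infty(1-e^{-\omega y})^2\,\frac{d\omega}{\omega^2}=y\ln4. \tag{1}$$
Mixing the rates between $1$ and $h$ therefore costs a further factor $\ln h/\ln4$. The main work is to realize this picture in a general graph. We show that a vertex incurs a large overhead only at rates where its distance to the relevant terminals grows quickly, and that such rates are rare.

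We use the moats and pruning of Goemans and Williamson [11] (see also [10]) and the decomposition method of Carr and Vempala [5]. Treating expensive boundary vertices as facilities comes from online algorithms [19, 13]. The use of one covering element per terminal and scale appears in [4]. Lemma 6 plays the role that the arborescence packing theorem of [2] plays for edge costs.

**The lower bound.** We construct instances on which the picture above is accurate for every solution. The construction draws on birthday repetition [1, 17], randomized graph products as used in [18], and Feige's partition systems [9]. It does not assume the Exponential Time Hypothesis. The conclusion of Theorem 2 already contradicts the randomized form of the weaker Almost-ETH of [17].

**Scope.** Our guarantee holds in expectation, and it is proved against a stronger relaxation than the one in [3]. We do not prove NP-hardness. In the hard instances $h$ is polylogarithmic in $|V|$.

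### 1.2 Organization

Section 2 proves Theorem 1 from a rooted rounding lemma, which is proved in Section 3. Section 4 proves Theorem 2. Three technical proofs are in Appendix A.

## 2 The Prize-Collecting Steiner Forest Problem

### 2.1 Preliminaries

In Sections 2 and 3, $1/\epsilon$ is a large integer and $L=\ln(2h)$ is sufficiently large in terms of $\epsilon$. Constants in $O(\cdot)$ are absolute, while those in $O_\epsilon(\cdot)$ may depend on $\epsilon$.

As in [3], we attach pendant vertices so that the endpoints of demands, called *terminals*, are distinct and have cost zero. Every solution includes all vertices of cost zero, and we ignore the demands that these already satisfy.

Let $d(u,v)$ be the least total cost of the *interior* vertices of a $u$–$v$ path. Thus $d(u,w)\le d(u,v)+c_v+d(v,w)$. Let $n_v$ be the number of terminals within distance $\epsilon c_v$ of $v$, or $1$ if there are none. Note that $0\le\ln n_v\le L$.

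For weights $x\in\mathbb R_{\ge0}^V$, write $c(x)=\sum_v c_vx_v$. We say that $x$ *$\theta$-connects* two terminals if $x(Z)\ge\theta$ for every set $Z$ of positive-cost vertices that separates them.

**Moats.** Give each terminal $u$ in a set $S$ a radius $\rho_u\ge0$. The set $S$ *touches* $v$ if $d(u,v)\le\rho_u$ for some $u\in S$. It *swallows* $v$ if $d(u,v)+c_v\le\rho_u$ for some $u\in S$. The boundary $\partial S$ consists of the vertices touched but not swallowed. For a single terminal we write $\partial(u,\rho)$. On a path starting in $S$, the first vertex that is not swallowed is touched. This gives the following.

**Fact 1.** If $x$ $\theta$-connects a member of $S$ to a terminal that $S$ does not touch, then $x(\partial S)\ge\theta$.

A *growth process* on a set of terminals starts at time $\tau=0$ with all radii zero. Its *moats* are the components of the graph in which $u,w$ are adjacent when $\rho_u+\rho_w\ge d(u,w)$. A rule declares some moats *active*, and all radii in active moats grow at unit speed. In our processes the moats and their statuses are constant on polynomially many half-open time intervals. A vertex swallowed by one moat is touched by no other.

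The process is *$(x,\theta)$-supported* if, at every time $\tau$, every active moat $S$ has $x(\partial S)\ge\theta$ and contains a *leader*. A leader is a terminal $u$ with $\rho_u=\tau$ and $x(\partial(u,\rho))\ge\theta$ for all $\rho\le\tau$.

**Clusters.** For $F\subseteq V$, let $d_F$ be the distance after the costs in $F$ are set to zero. Keep the radii of a given process. Its *$F$-clusters* are the components of the graph in which $u,w$ are adjacent when $\rho_u+\rho_w\ge d_F(u,w)$. Clusters are unions of moats, and moats touching the same vertex of $F$ lie in the same cluster. A cluster is active if it contains an active moat. Let $a_F(\tau)$ be the number of active clusters.

We perform merges of clusters one at a time. For each merge we *record* an edge $uw$ that causes it, with length $d_F(u,w)$. The recorded edges form a forest in which each cluster is a subtree. Each edge has length at most the sum of its endpoints' radii at the time it is recorded. Hence:

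**Fact 2.** A set $T$ of recorded edges has total length at most $\int\sum_{C\text{ active}}\deg_T(C)\,d\tau$, where $\deg_T(C)$ counts the edges of $T$ leaving the cluster $C$.

**Guards.** Fix $x$, $\theta$ and a set $U$ of terminals. Let $\beta=c(x)/\theta$. The *scales* are the numbers $2^{-i}\beta$ for $0\le i\le\lceil\log_2h\rceil$, and there are at most $2L$ of them. For a scale $\sigma$, put
$$N(u,\sigma)=\{v: c_v\ge\sigma,\ d(u,v)\le\epsilon\sigma\}.$$
A set *guards* $u$ if it meets every $N(u,\sigma)$ of weight at least $(1-\epsilon)\theta$. (If $\beta=0$, every terminal counts as guarded, and a supported process has no active moat.)

A *sample* contains each $v$ with $d(v,U)\le2c_v$ independently with probability $\min\{1,8x_v\ln L/\theta\}$. It misses a given set of such vertices of weight at least $\theta/2$ with probability at most $L^{-4}$.

**Lemma 1.** A sample guards each $u\in U$ with probability at least $1-L^{-2}$. A set guarding all of $U$ can be found at cost at most
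$$\frac1{(1-\epsilon)\theta}\sum_vc_vx_v\,(\ln n_v+O(\log L)).$$

*Proof.* The first statement is a union bound over the scales. The second is a set cover problem in which $v$ covers at most $2Ln_v$ pairs $(u,\sigma)$, and $x/((1-\epsilon)\theta)$ is a fractional cover. By Chvátal [6], the greedy cover costs at most $\sum_vc_vx'_vH_{m_v}$ for every fractional cover $x'$, where $m_v$ is the size of set $v$. ∎

The next lemma bounds the growth that remains once guards are bought. Its proof is in Appendix A.

**Lemma 2.** Consider an $(x,\theta)$-supported process on terminals of $U$, all guarded by $F_1$. Let $F_2$ be a fresh sample, and let $F=F_1\cup F_2$. Then
$$\mathbb E\int a_F(\tau)\,d\tau=O\big(\beta+\mathbb E\,c(F_2)+c(F_1)/L\big).$$

### 2.2 Demands of large value

**Lemma 3.** Suppose $x$ $\theta$-connects the endpoints of each demand in a given collection. In polynomial time we can do either of the following.

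(a) Satisfy all these demands at expected cost at most $\frac1{(1-\epsilon)\theta}\sum_vc_vx_v(\ln n_v+O(\log L))$.

(b) Satisfy each with probability at least $1-2L^{-2}$, at expected cost $O(\log L)\,c(x)/\theta$.

*Proof.* For (a), let $F_1$ be the greedy set of Lemma 1. For (b), let $F_1$ be a sample, and drop the demands with an unguarded endpoint.

Run the process on the endpoints of the remaining demands. A moat is active when it contains exactly one endpoint of some demand. That endpoint has grown at all times, and the moat does not touch its partner. By Fact 1, the process is $(x,\theta)$-supported. At the end, the two endpoints of each demand share a moat.

Take $F$ from Lemma 2. Let $T$ be the union of the paths between partners in the recorded forest. An inactive cluster separates no demand, so its degree in $T$ is not $1$. Contracting the clusters leaves a forest, so the active clusters have total degree at most $2a_F(\tau)$.

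Buy $F$ and the paths of $G$ that realize $T$. By Fact 2 this costs at most $c(F)+2\int a_F$. Lemmas 1 and 2 give both bounds. ∎

### 2.3 An LMP algorithm for the PCSF problem

Our relaxation has a block for each pair $k=(r,B)$, where $r$ is a terminal and $B$ is a positive finite value of $d(r,v)+c_v$. Let $V_k=\{v:d(r,v)+c_v\le B\}$. The block has nonnegative variables $x^k_v,y^k_i,z^k$, with the following constraints.

- $x^k$ vanishes outside $V_k$, and $y_i^k=0$ unless $s_i,t_i\in V_k$.
- $y_i^k\le z^k\le1$ and $Bz^k\le c(x^k)$.
- $x^k$ $y_i^k$-connects each of $s_i,t_i$ to $r$.

Put $x=\sum_kx^k$ and $y_i=\sum_ky_i^k$. We require $y_i\le1$ and minimize $c(x)+\sum_i\pi_i(1-y_i)$. Minimum vertex cuts provide a separation oracle.

The optimum is at most $\mathrm{OPT}$. Indeed, take a component $C$ of an optimal solution that satisfies some demand, and choose a terminal $r\in C$. Then $B=\max_{v\in C}(d(r,v)+c_v)\le c(C)$, so $C$ gives an integral solution of block $(r,B)$.

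Also, $x$ $y_i$-connects $s_i$ to $t_i$, because a set separating them separates each root from one of them.

Small values are handled by the following lemma, proved in Section 3.

**Lemma 4.** Fix $k=(r,B)$. Let $x$ be supported on $V_k$, with $c(x)\ge B$. Suppose some demands have endpoints in $V_k$ that are $y_i$-connected to $r$ by $x$, where $y_i\le1$. In polynomial time we can sample a set that satisfies each such demand with probability at least $(1-O(\epsilon))\,\epsilon y_i\ln4$. Its expected cost is at most
$$(1+O(\epsilon))\,\epsilon\sum_vc_vx_v\,(2L-\ln n_v).$$

**Algorithm 1.**

1. Solve the relaxation.
2. Apply Lemma 3(a), with $\theta=1-\epsilon$, to the demands with $y_i\ge1-\epsilon$.
3. Apply Lemma 3(b), with $\theta=\epsilon$, to the demands with $\epsilon<y_i<1-\epsilon$.
4. For each block with $z^k>0$, make $1/\epsilon$ independent trials. In each trial, with probability $(1+C\epsilon)z^k/\ln4$, apply Lemma 4 to $(x^k/z^k,y^k/z^k)$. Here $C$ is a large absolute constant.
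5. Output the union of the sets obtained.

*Proof of Theorem 1.* Each demand is satisfied with probability at least $y_i$. For $y_i>\epsilon$, this follows from Lemma 3. For $y_i\le\epsilon$, the success probabilities of the trials sum to at least $(1+\epsilon)y_i$, and $1-e^{-(1+\epsilon)y_i}\ge y_i$.

The expected cost is at most
$$(1+O(\epsilon))\sum_vc_vx_v\Big(\ln n_v+\frac{2L-\ln n_v}{\ln4}\Big)\le(\kappa+O(\epsilon))\,L\,c(x),$$
because the bracket increases with $\ln n_v\le L$. Together with the bound on the penalties, this is the LMP guarantee for $\alpha=(\kappa+O(\epsilon))\ln h$. Now rescale $\epsilon$.

If $h$ is bounded in terms of $\epsilon$, we instead minimize $c(X)+\alpha\pi(X)$ exactly. To do so, enumerate the partitions of the terminals and compute optimal Steiner trees [8]. This suffices because $\alpha\ge\kappa\ln2>1$. ∎

Without Step 4, the same calculation gives the ordinary ratio $(1+O(\epsilon))\ln h$. Thus Theorem 2 separates LMP approximation from ordinary approximation.

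## 3 The Rooted Problem

This section proves Lemma 4, and uses its notation.

### 3.1 Levels and windows

Order the terminals within distance $2B$ of $r$ uniformly at random. Give the $j$th terminal the *bonus* $1/(jL^2)$, and add this amount to $x$ along a shortest path from it to $r$. The added cost is $O(B/L)$.

The *level* $y(u)$ of such a terminal is the larger of its bonus and the value $y_i$ of its demand (if it has one), rounded down to a power of $1+\epsilon$. Set $y(r)=\infty$. The new $x$ $y(u)$-connects $u$ to $r$, and its support lies within distance $2B$ of $r$.

Let $R_\theta$ be the set of terminals of level at least $\theta$, and let $d_\theta(v)=d(v,R_\theta)$. This is nondecreasing in $\theta$. We consider $\theta$ in $I=[\epsilon^2/(4hL^2),1]$ and measure subsets of $I$ by $|J|=\int_Jd\theta/\theta$. Thus $|I|=L+O(\log L)$. The parameters are
$$M=\epsilon^{-3},\quad g=M^{1/\epsilon^4},\quad\delta=\frac{\epsilon}{2g},\quad K=\frac3{\epsilon\delta},\quad K'=1+\frac{K+1}\epsilon,\quad M'=e^{\sqrt L}.$$

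The *window* at $\theta$ is $U=R_\theta\setminus R_{M\theta}$. We want to join it to $R=R_{M\theta}$. Write $D(v)=d(v,R)$, and classify the vertices as follows.

| Type | Condition | Load $\lambda_\theta(v)$ |
|---|---|---|
| port | $D(v)\le\epsilon c_v$ | $1+\epsilon$ |
| plain | $D(v)>Kc_v$ | $2/(1-\epsilon)$ |
| stuck | $d_\theta(v)>\epsilon c_v$ and $d_{M'\theta}(v)\le Kc_v$ | $0$ |
| transitional | none of the above | $K+1$ |

Call $u\in U$ *flat* if $d_{M'\theta}(u)\le K'D(u)$. For $U'\subseteq U$, let $W(U')$ consist of the non-ports $v$ such that $d(u,v)\le\delta D(u)$ for some $u\in U'$ with $D(u)>B/h$. Let $W_\theta=W(U)$, and let $W_\theta^\flat$ be the corresponding set for the flat terminals. With square brackets denoting indicators, put
$$\mu_\theta(v)=\epsilon^{-2}\big(1+[d_\theta(v)\le2c_v]\ln L\big)\big([v\in W_\theta]+\delta^{-1}[v\in W^\flat_\theta]\big).$$

### 3.2 Rounding one window

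**Lemma 5.** Given $\theta$ and a rate $\omega>0$, we can sample a set with the following property. For every $Q\subseteq U$ with $|Q|\le2$, it joins every member of $Q$ to $R$ with probability at least
$$(1-2L^{-2})\prod_{u\in Q}\big(1-e^{-(1-\epsilon)\omega y(u)}\big).$$
Its expected cost is at most
$$\frac{|U|B}h+\sum_vc_vx_v\Big((1+\epsilon)\,\omega\,\lambda_\theta(v)+\frac{O(\mu_\theta(v))}\theta\Big).$$

*Proof.* Join each terminal with $D(u)\le B/h$ directly to $R$. Group the others by level and by whether they are flat.

*Step 1: anchors.* Consider a group $U'$ of level $y$, and let $x'$ be the restriction of $x$ to $W(U')$. Draw a sample $F_1$ for $(x',\epsilon y,U')$ and discard the unguarded terminals. Run the process in which a moat is active exactly when both of the following hold:

- the ports it touches have $x$-weight less than $(1-\epsilon)y$;
- all its members have $\rho_u<\delta D(u)$.

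A terminal that stops growing never resumes, so all radii in an active moat equal $\tau$. An active moat does not touch $r$, and the non-ports it touches lie in $W(U')$. Apply Fact 1 to the moat and to the balls around its members. It shows that the process is $(x',\epsilon y)$-supported. Buy the set $F$ of Lemma 2.

Initially all singletons are *open*. Merging two open $F$-clusters gives an open cluster, and any other merge gives a *closed* one. Buy the path of a recorded edge whenever at least one of its two clusters is open. After the merges at time $\tau$, close each open cluster that contains an inactive moat. Call one such moat of that cluster an *anchor*, and give it *credit* $\tau$.

Open clusters are connected by the vertices bought. Hence each anchor is connected, and each guarded terminal ends up connected to an anchor.

Each purchase of a path, and each creation of an anchor, reduces the number of open clusters by one. Open clusters are active, so the times of these events sum to at most $\int a_F$. A path bought at time $\tau$ costs at most $2\tau$. By Lemma 2, the expected total of costs and credits for the group is
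$$O\Big(\frac1{\epsilon y}\Big)\sum_{v\in W(U')}c_vx_v\big(1+[d_\theta(v)\le2c_v]\ln L\big). \tag{2}$$

*Step 2: clients.* Consider an anchor of level $y$ with credit $\tau$. If the set $Z$ of ports it touches has $x(Z)\ge(1-\epsilon)y$, call it a *port client*. Its credit pays for a path to any one vertex of $Z$.

Otherwise the anchor contains a terminal $p$ with $\delta D(p)\le\tau$. If $p$ is flat, join it to $R$ at cost at most $\tau/\delta$.

Scan the remaining terminals $p$, from all groups, in order of decreasing level. If a previously kept terminal lies within distance $\delta D(p)$, join $p$ to it using the credit. Otherwise keep $p$ as a *point client*. Since $|D(p)-D(p')|\le d(p,p')$, distinct point clients satisfy
$$d(p,p')\ge\delta D(p)/2. \tag{3}$$

Every guarded terminal is now joined to $R$ or to a client of at least its own level. Over the levels of the window, $\sum1/y=O(1/(\epsilon\theta))$. Summing (2), with a factor $1/\delta$ for flat groups, gives the term $O(\mu_\theta(v))/\theta$.

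*Step 3: branches.* A *branch* is a connected vertex set that meets $R$. It *serves* the point clients it contains and the port clients whose sets $Z$ it meets. The following is proved in Appendix A.

**Lemma 6.** In polynomial time we can find weights $\nu_T\ge0$ on polynomially many branches such that each client of level $y$ is served with total weight at least $(1-\epsilon)y$, and
$$\sum_T\nu_Tc(T)\le(1+\epsilon)\sum_vc_vx_v\lambda_\theta(v).$$

Buy each branch $T$ independently with probability $1-e^{-\omega\nu_T}$. Attach the served port clients using their credits. A client of level $y$ is served with probability at least $1-e^{-(1-\epsilon)\omega y}$. These events are increasing in independent choices, so they are positively correlated by Harris's inequality. Finally, all of $Q$ is guarded with probability at least $1-2L^{-2}$. ∎

### 3.3 Combining the windows

**Lemma 7.** For each $v$ in the support of $x$,
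$$\int_I\mu_\theta(v)\frac{d\theta}\theta=O(\epsilon^2L),\qquad
\int_I\lambda_\theta(v)\frac{d\theta}\theta\le(1+O(\epsilon))\big(L+|\{\theta\in I:v\text{ is not a port}\}|\big).$$

*Proof.* If $v$ is transitional, then either $d_\theta(v)\le\epsilon c_v<d_{M\theta}(v)$ or $d_{M\theta}(v)\le Kc_v<d_{M'\theta}(v)$. By monotonicity, these values of $\theta$ have measure at most $\ln M+\sqrt L$. The second bound follows.

For the first bound, suppose $v\in W_\theta$, with witness $u$. We have $D(u)\le\delta D(u)+c_v+D(v)$ and $c_v<D(v)/\epsilon$. Hence $D(u)\le2D(v)/\epsilon$, and therefore
$$d_{M\theta}(v)\ge g\,d_\theta(v),\qquad \frac{\epsilon B}{2h}\le d_{M\theta}(v)\le2B.$$

Fix a geometric progression of ratio $M$. Call its terms $\theta\in I$ with $v\in W_\theta$ *events*. From one event to the next, $d_{M\theta}(v)$ grows by a factor of at least $g$. This has three consequences.

- There are at most $2L/\ln g$ events.
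- At most two events have $d_\theta(v)\le2c_v$. Indeed, $d_{M\theta}(v)$ exceeds $\epsilon c_v$ at the first event, and so exceeds $2c_v$ at the second.
- Only $O_\epsilon(\sqrt L)$ events have $v\in W^\flat_\theta$. At such an event, $d_{M'\theta}(v)\le(1+K')D(u)=O_\epsilon(d_{M\theta}(v))$. So the interval $[\theta,M'\theta/M]$ contains only $O_\epsilon(1)$ events.

Multiplying these counts by $\ln M$ bounds the corresponding measures. The integral is thus at most $\epsilon^{-2}\cdot2\epsilon^4L+O_\epsilon(\sqrt L)$. ∎

*Proof of Lemma 4.* Draw $\omega$ with density $\epsilon/\omega^2$ on $[\epsilon,\infty)$. If $\omega>4hL^2/\epsilon$, buy nothing. Otherwise, for each $j\ge0$ with $\theta_j=\epsilon M^j/\omega\le1$, independently apply Lemma 5 at $\theta_j$ with rate $\epsilon^j\omega$.

*Success probability.* A terminal in window $j\ge1$ fails to reach $R_{\theta_{j+1}}$ with probability at most $2L^{-2}+\exp(-(1-\epsilon)\epsilon^{1-2j})$. There are at most $L$ windows, and they are independent. So each terminal of $R_{\theta_1}$ reaches $r$ with probability $1-O(\epsilon)$, whatever happens in window $0$.

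Both endpoints of demand $i$ have level at least $y=\max\{y_i,1/(2hL^2)\}/(1+\epsilon)$. If $\epsilon\le\omega y\le1/\epsilon$, then both lie in $R_{\theta_0}$ and $\omega\le4hL^2/\epsilon$. In that case the demand is satisfied with probability at least $(1-O(\epsilon))(1-e^{-\omega y})^2$. The other rates contribute at most $2\epsilon y$ to (1). Integrating gives the stated probability.

*Cost.* Integrate the bound of Lemma 5 over $\omega$, and sum the geometric series in $j$. For a fixed order of the terminals, the expected cost is at most
$$2B+\epsilon\sum_vc_vx_v\Big((1+O(\epsilon))\int_I\lambda_\theta(v)\frac{d\theta}\theta+O(1/\epsilon)\int_I\mu_\theta(v)\frac{d\theta}\theta\Big).$$
By Lemma 7, the bracket is $O(L)$. So the bonus paths and the first term contribute $O(B)$, which is at most $\epsilon^2L$ times the original $c(x)$.

By Lemma 7 again, it remains to show the following for each $v$ in the original support. The values of $\theta$ at which $v$ is not a port have expected measure at most $L-\ln n_v+O(\log L)$.

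This is clear if $n_v=1$. Otherwise the $n_v$ terminals near $v$ all lie within distance $2B$ of $r$. Their least rank $j^*$ has expectation at most $2h/n_v$. The vertex $v$ is a port whenever $M\theta\le1/(2j^*L^2)$, so the measure is at most $\ln j^*+O(\log L)$. Jensen's inequality completes the proof. ∎

## 4 Hardness of LMP Approximation

We use Dinur's PCP theorem [7]. For an absolute constant $\gamma>0$, it maps a 3CNF formula with $m$ clauses, in polynomial time, to one with $n=m\,\mathrm{polylog}\,m$ clauses. If the original formula is satisfiable, so is the new one (a *yes-instance*). Otherwise every assignment violates at least $\gamma n$ clauses (a *no-instance*).

The first step of our reduction is proved in Appendix A.

**Lemma 8.** Fix $\xi\in(0,1/4)$ and $C>0$. Given such a formula and $k\le n^2$, we can construct a $k$-partite graph in randomized time $2^{O(n^{1/2+\xi})}$. With probability $1-o(1)$ it has the following properties.

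- For a yes-instance, it contains a $k$-clique.
- For a no-instance, every nonempty set $W$ of at most $n^C$ vertices contains a vertex whose neighbors in $W$ lie in fewer than $n^{3/4}$ parts.

*Proof of Theorem 2.* After renaming $\epsilon$, suppose the ratio is $\alpha=(\kappa-20\epsilon)\ln h$, with $\epsilon$ small. Put
$$H=n^{\lceil8/\epsilon\rceil},\qquad\Lambda=\ln H,\qquad\eta=\Lambda^{-2},\qquad j=\lceil\Lambda^4\rceil.$$
Choose a prime $p\in[n,2n]$. Apply Lemma 8 with $n^C=H^2$ and with parts indexed by $[j]\times\mathbb F_p$. A *line* is one of the $p^2$ sets of parts $\{(i,ai+b):i\in[j]\}$. Each part lies on $p$ lines, and two lines share at most one part.

**The instance.** A *label* is a line $\lambda$ together with a clique that has one vertex in each part of $\lambda$. It *provides* the incidence $(a,\lambda)$ for each vertex $a$ of the clique. The PCSF graph has a vertex of cost $1/p^2$ for each label. All labels are adjacent to a hub of cost zero.

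A demand *of type $q$* for a part $P$ has two new endpoints $s,t$ of cost zero. Independently for each $a\in P$, with probability $1/q$, draw two independent uniform lines $\lambda,\lambda'$ through $P$. Join $s$ to all labels providing $(a,\lambda)$, and join $t$ to all labels providing $(a,\lambda')$. A solution is specified by its set of labels, and it satisfies a demand exactly when both endpoints have a chosen neighbor.

Each part gets the following independent demands.

- There are $H$ *compulsory* demands of type $1$, each with penalty $2H$.
- For each integer $q\in[n+2,H]$, there are $n^4$ *optional* demands of type $q$. Each has penalty $1/\big(\alpha(1+3\epsilon)\,n^4jp\ln4\big)$.

Thus $\ln h\le(1+\epsilon)\Lambda$, and the total optional penalty $\Pi$ satisfies $\alpha\Pi\le H$.

**Yes-instances.** The clique gives one label per line, at total cost $1$. These labels satisfy each demand of type $q$ independently with probability $1/q$. With probability $1-o(1)$, they satisfy all compulsory demands and at least $(1-\epsilon)\Lambda n^4jp$ optional ones. Since $\alpha\le(\kappa-18\epsilon)\Lambda$,
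$$\alpha\,\mathrm{OPT}\le\alpha\Pi+\alpha-\frac{(1-4\epsilon)\Lambda}{\ln4}\le\alpha\Pi+(1-15\epsilon)\Lambda. \tag{4}$$

**No-instances.** Given a set of incidences, let $f_a$ be the number of them at $a$, divided by $p$. Call $a$ *heavy* if $f_a\ge\eta$. For a part $P$, let $w_P=\sum_{a\in P}f_a$, and let $b_P$ be the same sum over heavy vertices only.

*Claim 1.* For the incidences provided by a set of labels of cost $w\le2H$, the average of $w_P$ over the parts is at most $w$. The average of $b_P$ is at most $2w/j$.

*Proof.* There are $wp^2$ labels, each providing $j$ incidences. This gives the first bound, and shows that there are at most $H^2$ heavy vertices. By Lemma 8, we can order the heavy vertices so that the later neighbors of each lie in fewer than $n^{3/4}$ parts.

For a heavy vertex $a$, choose one label for each of its $pf_a$ incidences. Their lines share no other part. So fewer than $n^{3/4}\le pf_a/2$ of these labels contain a later heavy vertex. In the others, $a$ is the last heavy vertex. Hence $\sum_{a\text{ heavy}}pf_a/2\le wp^2$, which is the second bound. ∎

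Define $\varphi(z)=\sum_{q=n+2}^H(1-e^{-z/(q-1)})^2$. Comparing with an integral and using (1), we get $\varphi(z)\le\min\{z\ln4,\ z^2/n\}$. Use the first bound when $z\ge\Lambda/\epsilon$ and the second otherwise. This gives
$$\varphi(z)\le\big((1+\epsilon)z-\min\{z,\Lambda\}\big)\ln4. \tag{5}$$

*Claim 2.* With probability $1-o(1)$, the following hold for every part $P$ and every set of incidences in $P$.

(i) The number of satisfied optional demands of $P$ is at most
$$n^4\big((1+\epsilon)\big(\varphi(w_P)+\Lambda(\eta w_P+b_P)\big)+w_P/n\big).$$

(ii) If all compulsory demands of $P$ are satisfied, then $b_P\ge\eta$ or $w_P\ge(1-\epsilon)\Lambda$.

*Proof.* A part has at most $2^n$ possible incidences. So there are at most $2^{ne}$ sets of $e$ incidences, and such a set has $w_P=e/p$.

For a demand of type $q\ge2$, a given endpoint is missed with probability
$$u_1=\prod_a(1-f_a/q)\ge\exp\big(-w_P/(q-1)\big).$$
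Both endpoints are missed with probability $u_2=\prod_a(1-(2f_a-f_a^2)/q)$. Comparing factors gives $u_2-u_1^2\le\sum_af_a^2/q$. The demand is therefore satisfied with probability
$$1-2u_1+u_2\le(1-u_1)^2+(\eta w_P+b_P)/q.$$

A sum of independent indicators with mean at most $\mu$ exceeds $(1+\epsilon)\mu+\Delta$ with probability at most $(1+\epsilon)^{-\Delta}$. Take $\Delta=n^3w_P\ge n^2e/2$. A union bound over $e\ge1$ proves (i), and the case $e=0$ is trivial.

For (ii), fix a set with no heavy vertex and with $w_P<(1-\epsilon)\Lambda$. A compulsory demand fails with probability at least $\exp(-w_P/(1-\eta))\ge H^{-1+\epsilon/2}$. So all $H$ of them succeed with probability at most $\exp(-n^4)$. There are at most $\exp(n^3)$ such sets. ∎

Consider a solution of cost $w\le2H$ that satisfies all compulsory demands. By (ii), $\min\{w_P,\Lambda\}\ge(1-\epsilon)\Lambda-\Lambda b_P/\eta$. Substitute this and (5) into (i), and average using Claim 1. The terms involving $b_P$, $\eta w_P$ and $w_P/n$ total $O(w/\Lambda)$. So the number of satisfied optional demands is at most
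$$n^4jp\,\big((1+3\epsilon)w-(1-\epsilon)\Lambda\big)\ln4.$$
It follows that
$$c(X)+\alpha\pi(X)\ge\alpha\Pi+(1-4\epsilon)\Lambda. \tag{6}$$
Every other solution has $c(X)+\alpha\pi(X)\ge2H$, so (6) holds for all $X$.

**Deciding the formula.** The right side of (6) is at most $2H$, and it exceeds the right side of (4) by at least $1$. On a yes-instance, Markov's inequality shows that the assumed algorithm violates (6) with probability at least $1/(2H)$. On a no-instance it never does. Running it $nH$ times decides the formula with bounded error.

The instance has size $2^{O(jn^{1/2+\xi})}$, so the total time is $2^{O(m^{1/2+2\xi})}$. Since $\xi$ is arbitrary, the theorem follows. ∎

## A Omitted Proofs

### Proof of Lemma 2

The moat of a leader has been active at all earlier times, so $a_F$ and $a_{F_1}$ are nonincreasing. A vertex $v$ lies in $\partial(u,\rho)$ for an interval of radii of length at most $c_v$. A leader at time $\tau$ therefore gives $\theta\tau\le c(x)$, so nothing is active after time $\beta$.

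*Claim.* For every scale $\sigma$, we have $\sigma\,a_{F_1}(2\sigma)\le c(F_1)+\beta/\epsilon^2$.

*Proof.* Choose a leader in each active $F_1$-cluster at time $2\sigma$. Distinct clusters touch distinct vertices of $F_1$. So at most $c(F_1)/\sigma$ of these leaders have $N(u,\sigma)\cap F_1\ne\emptyset$.

Every other leader $u$ has $x(N(u,\sigma))<(1-\epsilon)\theta$, since it is guarded. For each $\rho\le\epsilon\sigma$, the vertices of $\partial(u,\rho)$ with cost below $\sigma$ thus have weight at least $\epsilon\theta$. Integrating over $\rho$, these vertices contribute at least $\epsilon^2\theta\sigma$ to $c(x)$. They are swallowed by $u$ at time $2\sigma$, so different leaders use disjoint sets. There are therefore at most $\beta/(\epsilon^2\sigma)$ such leaders. ∎

Now choose a leader in each active $F_1$-cluster at time $3\sigma$, independently of $F_2$. Every active $F$-cluster at that time contains one of them. Call a leader *blocked* if, at time $2\sigma$, its moat touches vertices of cost above $\sigma$ with total weight at least $\theta/2$.

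These vertices are eligible for the sample, so $F_2$ misses them all with probability at most $L^{-4}$. Leaders whose moats touch the same vertex of $F_2$ share an $F$-cluster. If $m_\sigma$ leaders are unblocked, then
$$\mathbb E\,a_F(3\sigma)\le m_\sigma+\mathbb E\,|\{v\in F_2:c_v>\sigma\}|+L^{-4}a_{F_1}(2\sigma). \tag{7}$$

Consider an unblocked leader. Throughout $[\sigma,2\sigma]$, the boundary of its moat has weight at least $\theta/2$ on vertices of cost at most $\sigma$. Such a vertex $v$ is swallowed within time $c_v$, and hence by time $3\sigma$. So these vertices contribute at least $\theta\sigma/2$ to $c(x)$.

A swallowed vertex is touched by no other moat and never returns to a boundary. Each vertex is therefore counted for at most one leader per scale, and for at most two scales. This gives $\sum_\sigma\sigma m_\sigma\le4\beta$.

Multiply (7) by $\sigma$, sum over the scales, and use the claim:
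$$\sum_\sigma\sigma\,\mathbb E\,a_F(3\sigma)\le4\beta+2\,\mathbb E\,c(F_2)+2L^{-3}\big(c(F_1)+\beta/\epsilon^2\big).$$
The smallest scale is at most $\beta/h$, and there are at most $2h$ terminals. Thus $\int a_F\le6\beta+\sum_\sigma3\sigma\,a_F(3\sigma)$, and the lemma follows. ∎

### Proof of Lemma 6

Let $\Gamma=\sum_vc_vx_v\lambda_\theta(v)$. The dual of the desired covering program gives each client $j$ a prize $\psi_j\ge0$. It maximizes $(1-\epsilon)\sum_jy(j)\psi_j$, subject to no branch serving more prize than its cost.

For any prizes, we show below how to find a violated constraint or conclude that the objective is at most $\Gamma$. This suffices, as in [5]. The ellipsoid method then finds polynomially many dual constraints that exclude the objective value $(1+\epsilon)\Gamma$, and we solve the primal on the corresponding branches. (If there is a client, then $\Gamma>0$. Serving a client has positive cost, so small positive prizes violate no constraint.)

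**The process.** Let $d^\circ\ge d$ be the distance along paths whose interior vertices are all plain. Run a growth process on the point clients, using $d^\circ$ in place of $d$. Client $p$ has budget $\psi_p/2$. A moat is active while some member has budget left, and it charges its growth time to one such member. At the end all budgets are spent.

A moat *reaches* $v$ if $d^\circ(p,v)\le(1-\epsilon)\rho_p$ for some member $p$. It *passes* $v$ if $v$ is plain and $d^\circ(p,v)+c_v\le(1-\epsilon)\rho_p$ for some member $p$. For a non-plain vertex $v$, let $\ell_v$ be the time integral of the number of active moats reaching $v$.

*Claim.* For each non-plain $v$, we can find a connected set containing $v$ whose point clients have total prize at least its cost plus $2\ell_v-c_v$.

*Proof.* Regard $v$ and all moats reaching it as one *root cluster*. Every other moat is a cluster of its own. Record merges as in Section 2.1, with lengths given by $d^\circ$. When a moat joins the root cluster by reaching $v$, record an edge $pv$ of length at most $\rho_p$. Fact 2 holds with the root cluster counted as active.

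Start with the recorded tree containing $v$. Whenever a set that was once an inactive non-root cluster has exactly one tree edge leaving it, delete its vertices from the tree. Let $T$ be the tree that remains.

Suppose that at some time $a$ active non-root clusters meet $T$. Inactive non-root clusters meeting $T$ have degree at least $2$. So the active clusters and the root cluster have total degree at most $2a$. Hence $T$ has length at most $2\int a$.

Now suppose an active moat $S$ meets $T$ or reaches $v$, and it is charging $p$. We show that $p\in T$. Otherwise $p$ was deleted with an inactive non-root cluster $S'$. All budgets in $S'$ were spent, so $S'$ is later than $S$ and contains it. But $S'$ neither meets $T$ nor reaches $v$, a contradiction.

The prize of $T$ is therefore at least $2\int a+2\ell_v$. The paths realizing $T$, together with $v$, form the required set. ∎

Extend each of these sets to a branch by a shortest path from $v$ to $R$. Let $\Psi_v$ be the total prize of the port clients whose sets contain $v$. If none of these branches gives a violated constraint, then
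$$2\ell_v+\Psi_v\le c_v+D(v)\qquad\text{for every non-plain }v. \tag{8}$$
We assume (8) and bound the objective in three steps.

**Active moats define cuts.** Let $Z(S)$ consist of the vertices that an active moat $S$ reaches but does not pass. On a path from a member of $S$ to $r$, the first vertex not passed belongs to $Z(S)$. Such a vertex exists because $r$ is not plain.

A non-plain vertex of cost zero has $D(v)=0$, so by (8) no active moat reaches it. A plain vertex of cost zero is passed as soon as it is reached. Thus $Z(S)$ consists of positive-cost vertices and separates $S$ from $r$. It follows that $x(Z(S))\ge y(p)$ for every $p\in S$.

**Stuck vertices are never reached.** First, $(1-\epsilon)\rho_p\le D(p)$ at all times. To see this, let $v$ be the first non-plain vertex on a shortest path from $p$ to $R$. Then $d^\circ(p,v)+c_v+D(v)\le D(p)$. A larger radius would give $\ell_v>c_v+D(v)$, contrary to (8).

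If $p$ reached a stuck vertex $v$, we would have $\epsilon c_v<d_\theta(v)\le d(p,v)\le D(p)$. Then
$$d_{M'\theta}(p)\le D(p)+(K+1)c_v\le K'D(p).$$
This is impossible, because point clients are not flat.

**A plain vertex is reached by at most one moat at a time.** Suppose distinct clients $p,p'$ reach a plain vertex $v$. Put $e=d^\circ(p,v)+c_v+d^\circ(v,p')$. By (3),
$$Kc_v<D(v)\le d(p,v)+D(p)\le3e/\delta,$$
so $c_v\le\epsilon e$. Hence $(1-\epsilon)e\le(1-\epsilon)(\rho_p+\rho_{p'})$. Since $d^\circ(p,p')\le e$, the two clients share a moat. Consequently $v$ lies in the sets $Z(S)$ of active moats for a total time of at most $c_v/(1-\epsilon)$.

Combining the three steps with (8), we obtain
$$
\begin{aligned}
(1-\epsilon)\sum_jy(j)\psi_j&\le2\int\sum_{S\text{ active}}x(Z(S))\,d\tau+\sum_{v\text{ port}}x_v\Psi_v\\
&\le\sum_{v\text{ plain}}\frac{2c_vx_v}{1-\epsilon}+\sum_{v\text{ port or transitional}}x_v\,(c_v+D(v))\ \le\ \Gamma.
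\end{aligned}
$$
This completes the proof. ∎

### Proof of Lemma 8

Let $\ell=\lceil n^{1/2+\xi}\rceil$. An *entry* is a clause together with three bits, which propose values for its three literals. Each part draws $\ell$ *common* clauses uniformly and independently, and it has $n64^\ell$ candidates. Each candidate independently draws $\ell$ further *private* clauses, and then uniform bits for all $2\ell$ clauses.

A candidate becomes a vertex if each of its entries makes its clause true. Vertices in different parts are adjacent unless they propose different values for some variable.

A candidate agrees with a fixed assignment with probability $64^{-\ell}$. In a yes-instance, every part therefore has a vertex agreeing with a fixed satisfying assignment, except with probability at most $ke^{-n}$. These vertices form a clique.

Now consider a no-instance. Put $\zeta=\gamma/100$ and $s=\lceil\sqrt n\rceil$. The common clauses of any $s$ parts miss at most $\zeta n$ clauses, except with probability $k^s2^n(1-\zeta)^{s\ell}=o(1)$. By a Chernoff bound, at most $2\zeta\ell$ common clauses of any further part are among those missed, except with probability $k^{s+1}e^{-\Omega(\ell)}=o(1)$. Fix common clauses with both properties.

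Fix a candidate $a$, and expose $s$ candidates from $s$ distinct other parts. Choose an assignment that gives each variable a value proposed by one of them, whenever there is one. Suppose $a$ is a vertex adjacent to all $s$. Then each of its entries on a clause that is not missed agrees with this assignment, and the assignment satisfies that clause. The probability of this is at most
$$8^{-(1-2\zeta)\ell}\Big(\zeta+\frac{1-\gamma}8\Big)^\ell\le64^{-\ell}e^{-\gamma\ell/2}. \tag{9}$$

Suppose a set $W$ of size $w\le n^C$ violates the conclusion. In a random order of $W$, each vertex has earlier neighbors in $s$ distinct parts with probability at least $1-s/n^{3/4}$. So in some order, $(1-o(1))w$ vertices have such neighbors.

There are at most $\big(kn64^\ell(w^s+1)\big)^w$ ways to choose the ordered candidates and these lists of $s$ neighbors. Expose the candidates in order and apply (9). Each choice occurs with probability at most $(64^{-\ell}e^{-\gamma\ell/2})^{(1-o(1))w}$.

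Since $s\ln w=o(\ell)$, the product of these two bounds is $e^{-\Omega(\ell w)}$. Summing over $w$ gives $o(1)$. ∎
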